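\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ins}{\mathsf{I}}
\newcommand{\Res}{\mathsf{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sus}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
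\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Zip}{Zip}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[The cone of homological data]
{Profunctors, Alexander duality and the cone of homological data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex of squarefree modules over $\kk[x_1,\dots,x_n]$ has three
numerical invariants: its Betti numbers, the Hilbert functions of its
homology, and those of the homology of its dual. Alexander duality and
standard duality permute them. We determine, over every field, the cone
spanned by the triples that occur. Its extremal rays come from periodic
profunctors. They are supported on the ascent of the profunctor, and their
entries count lozenge tilings. Every triple decomposes uniquely along a
chain of profunctors.

This proves Fl{\o}ystad's conjectures on this cone and on triplets of pure
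complexes, in all characteristics. After twisting and adjoining variables,
the decomposition holds for all bounded complexes of finitely generated
graded modules.
\end{abstract}
\maketitle

\section*{Introduction}

In \cite{Fl-Pro} Fl{\o}ystad derives Alexander dualities between squarefree
monomial ideals from two notions attached to a profunctor, its {\em graph}
and its {\em ascent}. Alexander duality matters in algebra because of the
homological information it carries. The Betti numbers of a squarefree ideal,
the Betti numbers of its dual, and the face numbers of its simplicial complex
constrain one another. Here we find, up to scaling, all such constraints for
squarefree modules and complexes of them. Graphs and ascents index the answer.

Let $\kk$ be a field and $S=\kk[x_1,\dots,x_n]$. A bounded complex $M$ of
finitely generated graded $S$-modules has the following {\em homological data}:
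\begin{itemize}
\item[$B$:] the graded Betti numbers of $M$,
\item[$H$:] the Hilbert functions of the homology modules $H_i(M)$,
\item[$C$:] the Hilbert functions of the modules $\Ext^i_S(M,\omega_S)$.
\end{itemize}
Knowing $C$ is the same as knowing the local cohomology table of $M$. If $M$
is squarefree, it is also the same as knowing the Betti numbers of the
Alexander dual. Boij--S\"oderberg theory \cite{BS,ES1,BS2,EE} describes the
cone spanned by the data $B$ alone. The question of which triples $(B,H,C)$
occur, up to a multiple, was raised in \cite{Fl-Tr}. For squarefree complexes
an answer was conjectured in \cite{Fl-Zip}.

We place the data of a squarefree complex side by side in one periodic table
$h_M(t,i)$. The columns $-n\le t\le 0$ hold $B$, the columns $0\le t\le n$
hold $H$, and the columns $n\le t\le 2n$ hold $C$. A {\em root sequence} is
a strictly increasing sequence of integers with $z_{i+n}=z_i+3n$, not too
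crowded near the multiples of $n$ (Definition \ref{def:root}). It amounts to
a periodic profunctor from $\ZZ$ to $\ZZ$, whose graph $\Gamma z$ is the set
of columns $z_i$, and whose ascent $\Lambda z$ is the staircase
$z_i<t<z_{i+1}$. We attach to $z$ a {\em pure table} $\pi_z$ supported on
$\Lambda z$. Its entries count lozenge tilings of a triangle with dents on
its three sides.

\begin{example}\label{ex:intro}
Let $n=3$ and $M=S/(x_1x_3,x_2x_3)$, the Stanley--Reisner ring of an edge and
a point. Let $z$ and $z'$ have terms number $0,1,2$ equal to $-1,3,4$ and
$-1,3,5$. In each column at most one row is used, and one period reads:
\[
\begin{array}{r|rrrrrrrrr}
\text{column } t & -2&-1&0&1&2&3&4&5&6\\
\text{row } i & -1 & & 0&0&0& &1&2&2\\ \hline
3h_M & 2&0&3&3&1&0&1&1&3\\
\pi_z & 1&0&1&1&0&0&0&1&2\\
\pi_{z'} & 1&0&2&2&1&0&1&0&1
\end{array}
\]
So $h_M=\frac13\pi_z+\frac13\pi_{z'}$. The two pure tables belong to modules
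with resolutions $S\leftarrow S(-2)^3\leftarrow S(-3)^2$ and
$S^2\leftarrow S(-2)^3\leftarrow S(-3)$.
\end{example}

We show that this is the general picture.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\em Over every field, each pure table has a positive multiple which is the
table of a squarefree complex. The table of every squarefree complex is, in a
unique way, a positive rational combination of pure tables along a chain of
root sequences.}

\medskip
In particular the cone does not depend on the field, although the table of a
single simplicial complex may do so.

\medskip
\noindent{\em Applications to triplets of pure complexes.}
Let $\Al$ be Alexander duality and $\DD$ standard duality. It was conjectured
in \cite[Conjecture 2.11]{Fl-Tr} that for any balanced triplet of degree
sequences there is a free squarefree complex $F$ such that $F$, $\Al\DD F$
and $(\Al\DD)^2F$ are pure with these degrees. That article proves the case
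where two of the three complexes are linear, which is the case of pure
resolutions of Cohen--Macaulay modules \cite{EFW,ES1}. In \cite{Fl-Zip} it
was further conjectured that such triplets give the extremal rays of the cone
of homological data. Corollary \ref{cor:triplets} proves both conjectures.

\medskip
\noindent{\em Applications to graded modules and sheaves.}
After twisting and adjoining variables, the data of any graded complex are
proportional to those of a squarefree one, Theorem \ref{thm:graded}. In this
stable sense the Betti table and the local cohomology table of any graded
module decompose simultaneously. For local cohomology tables alone,
decompositions were found in dimension at most two in \cite{DS}, and for
sequentially almost Cohen--Macaulay modules in \cite{Me}. Cohomology tables
of coherent sheaves were decomposed into infinite series in \cite{ES2}. In
\cite{Fl-Zip} a cone of such tables is embedded in the cone of homological
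data, and the embedding is conjectured to be onto. This is Theorem
\ref{thm:zip}.

\medskip
The proof rests on two constructions. The first gives free complexes whose
homology, modulo the spaces of a flag of linear forms, vanishes in prescribed
degrees. It replaces Bott's theorem and the branching rule by explicit
formulas valid in any characteristic. The second is an exact functor, made
from divided differences, which averages a squarefree module over all maximal
chains of the Boolean lattice. The first construction gives the pure
complexes. The two together give the inequalities, which we feed into the
greedy algorithm of \cite{ES1,ES2}.

\medskip
The sections are as follows.
\begin{itemize}
\item[\ref{sec:pre}.] {\sc Preliminaries on squarefree modules.}
The table of a complex.
\item[\ref{sec:pure}.] {\sc Profunctors and pure tables.}
Root sequences, and the statement of the main theorem.
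\item[\ref{sec:K}.] {\sc Complexes with prescribed vanishing.}
The first construction, and the existence of pure complexes.
\item[\ref{sec:Psi}.] {\sc Averaging over maximal chains.}
The second construction.
\item[\ref{sec:match}.] {\sc Matchings and the decomposition.}
The inequalities, and the end of the proof.
\item[\ref{sec:app}.] {\sc Graded modules and coherent sheaves.}
Two further applications of averaging.
\end{itemize}

\medskip
\noindent{\em Note.} Complexes are bounded and indexed homologically, with
$H_i(M[s])=H_{i-s}(M)$. The word degree, used alone, means internal degree.
We write $[n]=\{1,\dots,n\}$, where $n\geq 1$, and identify a finite set of
integers with the increasing sequence of its elements.

\section{Preliminaries on squarefree modules}\label{sec:pre}
We express the three kinds of data by intervals of the Boolean lattice, and
collect them in one table.

\subsection{Diagrams on the Boolean lattice}
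A squarefree $S$-module \cite{Ya1} is the same as a commutative diagram
$R\mapsto M_R$ of finite-dimensional vector spaces on the lattice of subsets
of $[n]$. Its Hilbert series is
$\sum_R \dim M_R\cdot \zeta^{|R|}/(1-\zeta)^{|R|}$. The indecomposable
projectives are the $P_R=S(-R)$, equal to $\kk$ on the up-set of $R$. The
indecomposable injectives are the $I_R=S/(x_i : i\notin R)$, equal to $\kk$
on the down-set of $R$. The Alexander dual is given by
$(\Al M)_R=(M_{R^c})^*$, and the standard dual is
$\DD M=\mathrm{R}\!\Hom_S(M,\omega_S)$ with $\omega_S=P_{[n]}$.

A {\em squarefree complex} is a complex of squarefree modules. For $R\sus T$
let $M[R,T]$ be the total complex of the cube formed by the $M_U$ with
$R\sus U\sus T$, where $M_U$ is shifted by $|T\setminus U|$. Then
\begin{equation}\label{eq:torext}
\Tor_i^S(M,\kk)_R=H_i(M[\emptyset,R]),\qquad
\Ext^i_S(M,\omega_S)_R=H_i(M[R,[n]])^*.
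\end{equation}
The first formula is the computation of $\Tor$ by the Koszul complex. The
second is checked on the modules $P_T$. The minimal projective and injective
resolutions of $M$ have the underlying modules
\begin{equation}\label{eq:res}
\bigoplus_R H(M[\emptyset,R])\otimes P_R
\qquad\text{and}\qquad
\bigoplus_R H(M[R,[n]])[\,|R|-n\,]\otimes I_R .
\end{equation}
In both, the differential strictly decreases $R$. See \cite{Ya2} and
\cite[Section 1]{Fl-Tr} for these facts.

\subsection{The table}
\begin{definition}
For $0\le r\le n$ let $\av$ denote the average over all $R\sus[n]$ with
$|R|=r$. The {\em table} of a squarefree complex $M$ is given by
\begin{align*}
h_M(-r,i)&=\av \dim H_{i+r}(M[\emptyset,R]),\\
h_M(r,i)&=\av \dim H_i(M_R),\\
h_M(n+r,i)&=\av \dim H_i(M[R^c,[n]]),
\end{align*}
and is extended to $\ZZ^2$ by the rule $h_M(t+3n,i+n)=h_M(t,i)$.
\end{definition}

The formulas agree where they overlap. By \eqref{eq:torext}, the table and
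the data $(B,H,C)$ determine each other linearly. The rotation of the data
in \cite[Section 1]{Fl-Tr} becomes
\begin{equation}\label{eq:rot}
h_{\Al\DD M}(t,i)=h_M(t+n,i).
\end{equation}

\section{Profunctors and pure tables}\label{sec:pure}
We define the pure tables, state the main theorem, and deduce the conjectures
on triplets from it.

\subsection{Patterns}
For finite sets of integers write $\mu\prec\nu$ if $|\nu|=|\mu|+1$ and
\[ \nu_1\le\mu_1<\nu_2\le\mu_2<\cdots\le\mu_{r-1}<\nu_r .\]
Let $E$ be a finite set of points $(l,a)\in\ZZ^2$ with $0\le l\le n+1$ and
$a\ge0$. Its {\em row} number $l$ is $E_l=\{a : (l,a)\in E\}$.

\begin{definition}
A {\em pattern} for $E$ with {\em end} $\eta$ is a family of finite sets
$\mu^l,\nu^l\sus\ZZ$, for $0\le l\le n+1$, such that
\[ \mu^0=\emptyset,\qquad \nu^l=\mu^l\sqcup E_l,\qquad
\mu^{l+1}\prec\nu^l \ \ (l\le n),\qquad \nu^{n+1}=\eta. \]
\end{definition}

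We parametrize the boundary of the triangle $l,a\ge 0$, $l+a\le n$ by
$\ZZ/3n$:
\[ p(-r)=(r,0),\qquad p(r)=(0,r),\qquad p(n+r)=(r,n-r)\qquad (0\le r\le n).\]
For $E\sus\ZZ/3n$ with $n+1$ elements, let $\tau(E)$ be the number of
patterns for $p(E)$ with empty end.

A {\em corner} of radius $u$ is an interval $[c-u,c+u]$ with $c\in n\ZZ$ and
$0\le u<n$. A subset of $\ZZ/3n$ is {\em balanced} if each corner of radius
$u$ contains at most $u+1$ of its elements.

\begin{lemma}\label{lem:AB}
We have $\tau(E)>0$ if and only if $E$ is balanced.
\end{lemma}

\begin{proof}
Divide a triangle of side $n+1$ into unit triangles, and view $(l,a)$ as the
upward unit triangle in row $l$ and position $a$. Patterns correspond to
lozenge tilings of the complement of $p(E)$, the sets $\mu^l$ recording the
vertical lozenges. By Ardila and Billey \cite[Theorem 6.2]{AB}, a tiling
exists if and only if every upward subtriangle of side $u+1$ contains at most
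$u+1$ of the removed triangles. A proper subtriangle meets the boundary in a
corner, or else along at most one side. In the latter case the condition is
automatic.
\end{proof}

\subsection{Root sequences, graphs and ascents}
\begin{definition}\label{def:root}
A {\em root sequence} is a strictly increasing sequence $z=(z_i)_{i\in\ZZ}$
of integers with $z_{i+n}=z_i+3n$, such that the set $\Gamma z\sus\ZZ/3n$ of
its $n$ residues is balanced. Put
\[ \Lambda z=\{(t,i) : z_i<t<z_{i+1}\}. \]
The {\em pure table} of $z$ is $\pi_z(t,i)=\tau(\Gamma z\cup\{t\})$ for
$(t,i)\in\Lambda z$, and zero elsewhere. Root sequences are ordered termwise.
\end{definition}

\begin{remark}
The map $f(i)=z_i-i$ is isotone, so it is a profunctor from $\ZZ$ to $\ZZ$.
In the sense of \cite[Section 3]{Fl-Pro}, its graph consists of the pairs
$(f(j),j)$, and its ascent of the pairs $(m,j)$ with $f(j-1)\le m<f(j)$. In
the coordinates $(t,i)=(m+j,j-1)$, the graph occupies the columns $\Gamma z$
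and the ascent is $\Lambda z$.
\end{remark}

Call a corner of radius $u$ {\em tight} if it contains $u+1$ roots $z_i$. By
Lemma \ref{lem:AB}, the table $\pi_z$ is positive at $(t,i)\in\Lambda z$
exactly when $t$ lies in no tight corner.

\begin{lemma}\label{lem:root}
\leavevmode
\begin{itemize}
\item[a.] The table $\pi_z$ is nonzero.
\item[b.] The termwise maximum of two root sequences is a root sequence.
\end{itemize}
\end{lemma}

\begin{proof}
a. Suppose two tight corners with distinct centres and radii $u,u'$ meet.
They share $u+u'-n+1$ integers, so their union contains at least $n+1$ roots.
This is impossible, as the union is shorter than a period. So the maximal
tight corners are disjoint. Each has more roots than non-roots. Hence they
cover at most $n$ of the $2n$ residues outside $\Gamma z$.

b. Being balanced means that we never have both $c-u\le z_i$ and
$z_{i+u+1}\le c+u$. If these inequalities hold for the maximum, they hold for
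the sequence with the larger $i$th term.
\end{proof}

\subsection{The main theorem: Decomposing the table}
\begin{theorem}\label{thm:main}
Let $\kk$ be any field.
\begin{itemize}
\item[a.] For each root sequence $z$, a positive multiple of $\pi_z$ is the
table of a squarefree complex.
\item[b.] If the table of a squarefree complex vanishes in the columns
$\Gamma z$, it is a non-negative combination of the shifts
$(t,i)\mapsto\pi_z(t,i-s)$, $s\in\ZZ$. In particular, if it is supported on
$\Lambda z$, it is a multiple of $\pi_z$.
\item[c.] For each squarefree complex $M$ there are root sequences
$z^1<\dots<z^m$ and rational numbers $\gamma_j>0$ such that
\[ h_M=\gamma_1\pi_{z^1}+\dots+\gamma_m\pi_{z^m}, \]
and no two summands are proportional. The summands are uniquely determined by
$h_M$.
\end{itemize}
\end{theorem}

Part a is proved in Section \ref{sec:K}, and parts b and c in Section
\ref{sec:match}. We first give the consequences for triplets.

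A minimal free complex is {\em pure} if it has the form
$S(-d_0)^{\beta_0}\leftarrow\dots\leftarrow S(-d_e)^{\beta_e}$ with
$d_0<\dots<d_e$. By \eqref{eq:rot}, prescribing the degrees of $F$,
$\Al\DD F$ and $(\Al\DD)^2F$ amounts to prescribing which columns of $h_F$
are zero. In our notation the balancing condition of \cite[Section 2]{Fl-Tr}
gives the following. Modulo $3n$ the zero columns consist of three disjoint
intervals $|t-c|<a_c$, for $c=0,n,2n$, and of $n-a_0-a_n-a_{2n}$ further
residues. For $a_c\le u<n$, at most $u-a_c$ zero columns satisfy
$a_c\le|t-c|\le u$.

\begin{corollary}\label{cor:triplets}
Over every field, each balanced degree triplet belongs to a triplet of pure
free squarefree complexes, whose Betti numbers are unique up to a common
factor. The data of such triplets generate precisely the extremal rays of the
cone of homological data of squarefree complexes.
\end{corollary}

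\begin{proof}
By Theorem \ref{thm:main} the extremal rays are those of the tables $\pi_z$.
Let $h_F$ be a positive multiple of $\pi_z$. The nonzero columns $t=-r$ in
$[-n,0]$ are the non-roots in some subinterval, and the entry in row $i$
counts generators of homological degree $i+r$. From one such column to the
next on its left, $i+r$ increases by one. So the minimal complex $F$ is pure.
By \eqref{eq:rot} the same holds for $\Al\DD F$ and $(\Al\DD)^2F$.

Given a balanced degree triplet, let $\Gamma z$ consist of the three
intervals $[c,c+a_c)$ and the further residues. This set is balanced, and a
corner with centre $c$ is tight exactly when its radius is less than $a_c$.
So $\pi_z$ has the prescribed zero columns, and part a gives existence. The
table of any triplet with these degrees has at most one nonzero entry in each
column. By part b it is a multiple of a shift of $\pi_z$.
\end{proof}

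\begin{remark}
If $M$ is a module, the columns $0,\dots,n$ of $h_M$ are concentrated in row
zero, and so are those of each summand in Theorem \ref{thm:main}c. The
summands therefore come from modules. These modules have pure resolutions,
and so do their Alexander duals.
\end{remark}

\section{Complexes with prescribed vanishing}\label{sec:K}
Put $Y=\kk[y_0,\dots,y_n]$ and $Y^{(l)}=Y/(y_0,\dots,y_{l-1})$. We construct
complexes of free $Y$-modules whose homology over each $Y^{(l)}$ is counted
by patterns. Until Subsection \ref{subsec:exist} we assume that $\kk$
contains an element $q\neq0$ which is not a root of unity.

The modules below follow the description by Sam and Snowden \cite{SS} of
equivariant modules through horizontal strips. Insertion imitates Bott's
algorithm. The formulas for restriction are modelled on those for
Gelfand--Tsetlin bases and their $q$-analogues \cite{Ji,Mo}. Our proofs use
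no representation theory.

\subsection{Modules on increasing sequences}
An {\em $r$-module} is a module $N$ over $\kk[u_1,\dots,u_r]$, graded by a
{\em weight} in $\ZZ^r$ and a degree in $\ZZ$, where $u_i$ has weight
$\ee_i$ and degree $1$. We require that all weights of $N$ are strictly
increasing sequences, and that $N$ is finite-dimensional in each degree and
zero in low degrees. Write $\|\nu\|$ for the sum of the entries of $\nu$.

For a weakly increasing $\alpha\in\ZZ^r$ let
\[ Q_\alpha=\kk[u_1,\dots,u_r]/(u_i^{\alpha_{i+1}-\alpha_i} : i<r), \]
with generator of weight $\alpha$ and of any chosen degree. It is
one-dimensional in the weights $\nu$ with
\begin{equation}\label{eq:box}
\nu_{i-1}<\alpha_i\le\nu_i \quad (1\le i\le r),\qquad \nu_0=-\infty,
\end{equation}
and zero in the others. It vanishes if $\alpha$ has a repeated entry. Its
relations have weights with a repeated entry, so $\Hom(Q_\alpha,N)=N_\alpha$
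and $Q_\alpha$ is projective. A {\em projective complex} is a complex of
$r$-modules whose terms are direct sums of modules $Q_\alpha$.

The maps $u_i:Q_{\alpha+\ee_i}\to Q_\alpha$ commute. Let $\lambda$ be a set
of $m$ integers, and let $\epsilon$ run through $\{0,1\}^m$. Let
$\Sigma_\lambda$ be the total complex of the cube of the
$Q_{\lambda+\epsilon}$. If the entries of $\lambda$ are non-negative and
$b<0$, let $\Pi^b_\lambda$ be the total complex of the cube of the
$(m+1)$-modules $Q_{(b,\lambda+\epsilon)}$, generated in degrees
$b+\|\epsilon\|$. In both, the vertex $\epsilon$ has homological degree
$\|\epsilon\|$.

\begin{lemma}\label{lem:cubes}
\leavevmode
\begin{itemize}
\item[a.] $\Sigma_\lambda$ resolves the simple module of weight $\lambda$.
\item[b.] The homology of $\Pi^b_\lambda$ has a basis $\xi_d$, for $d\ge b$
and $d\notin\lambda$. The class $\xi_d$ has weight $\lambda\cup\{d\}$, degree
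$d$, and homological degree $\#\{x\in\lambda : x<d\}$. If also
$d+1\notin\lambda$, the variable which raises the entry $d$ takes $\xi_d$ to
$\xi_{d+1}$.
\item[c.] Let $\mu$ be strictly increasing, and let $N$ be a projective
complex with no generator of weight $\mu$ and degree $d$. Then the cube of
the $N_{\mu-\epsilon,\,d-\|\epsilon\|}$ has an acyclic total complex.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:box}, the part of $\Sigma_\lambda$ of weight $\nu$ is a tensor
product of complexes with at most two terms. The $i$th factor is $\kk$ if
$\lambda_i=\nu_i$, is $\kk[1]$ if $\lambda_i=\nu_{i-1}$, and is acyclic
otherwise. This gives a. The same description holds for $\Pi^b_\lambda$ in a
weight $(\nu_0,\dots,\nu_m)$ with $\nu_0\ge b$, and gives b.

For c we may take $N=Q_\alpha$. The cube is again a tensor product. It is
acyclic unless $\mu_r=\alpha_r$ and $\mu_i\in\{\alpha_i,\alpha_{i+1}\}$ for
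all $i<r$. These conditions force $\mu=\alpha$.
\end{proof}

\subsection{Insertion}
Fix $a\ge0$. For a weakly increasing $\beta$ let $s(\beta)$ be the number of
entries greater than $a$. Let $\beta^0$ and $\beta^1$ be the weakly
increasing sequences obtained by inserting $a$ and $a+1$, respectively.
Define
\[ \Ins_aQ_\beta=(Q_{\beta^1}\to Q_{\beta^0}),\qquad
\text{in homological degrees } s(\beta)+1,\ s(\beta). \]
The generator of $Q_{\beta^0}$ gets the degree of the generator of $Q_\beta$.
This complex is zero if $\beta$ has a repeated entry, or contains both $a$
and $a+1$.

We define $\Ins_a$ on a map $u_i:Q_{\beta+\ee_i}\to Q_\beta$ between nonzero
modules. If $\beta_i\ne a$, then $s$ is unchanged, and on both terms we use
the variable belonging to the entry $\beta_i$. If $\beta_i=a$, both complexes
equal $Q_{\beta^1}[s(\beta)+1]$, and we use the identity.

The square with corners $\beta$ and $\beta+\ee_i+\ee_j$ then commutes. This
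is clear unless $\beta_i=a$ and $\beta_j=a\pm1$, up to exchanging $i$ and
$j$. In that case its source or its target is zero. So we have a commutative
diagram on $\ZZ^r$ which vanishes off the strictly increasing sequences.
These are all the relations among the maps $u_i$. Hence $\Ins_a$ is an
additive functor, and we extend it to projective complexes by taking total
complexes.

\begin{lemma}\label{lem:ins}
\leavevmode
\begin{itemize}
\item[a.] If $a\in\lambda$, then $\Ins_a\Sigma_\lambda$ and
$\Ins_a\Pi^b_\lambda$ are acyclic. Otherwise they are
$\Sigma_{\lambda\cup\{a\}}[s(\lambda)]$ and
$\Pi^b_{\lambda\cup\{a\}}[s(\lambda)]$.
\item[b.] Let $N$ be a projective complex. The homology of $\Ins_aN$ lies in
weights containing $a$. For $a\notin\lambda$ and each degree $d$,
\[ H_{i+s(\lambda)}(\Ins_aN)_{\lambda\cup\{a\},\,d}\cong H_i(N)_{\lambda,\,d}.\]
\end{itemize}
\end{lemma}

\begin{proof}
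a. If $\lambda_i=a$, then $\Ins_a$ takes each edge of the cube in direction
$i$ to an identity map, possibly of the zero complex. If $a\notin\lambda$,
then $s$ is constant on the cube, and $\Ins_a$ adds one more direction to it.

b. Projective complexes form a triangulated subcategory of the derived
category, and $\Ins_a$ is an exact functor on it. By Lemma \ref{lem:cubes}a
this subcategory contains all complexes of finite length, and hence the
truncations of $N$ by degree. The truncation $N_{>d}$ has a minimal
projective resolution generated in degrees greater than $d$. The quotient
$N/N_{\ge d}$ is built from finitely many simple modules of degrees less than
$d$. So, using part a, neither contributes to the homology of $\Ins_aN$ in
degree $d$. Finally $N_{\ge d}/N_{>d}$ is a sum of shifted simple modules, to
which part a applies.
\end{proof}

\subsection{Restriction}
Let $N$ be an $r$-module with $r\ge1$. For a polynomial $f\in\kk[Z]$ define
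an operator $\Phi(f)$ on $N$ by
\[ \Phi(f)\,x=\sum_{i=1}^r
\frac{f(q^{\nu_i})}{\prod_{j\ne i}(q^{\nu_i}-q^{\nu_j})}\,u_ix,
\qquad x\in N_\nu. \]

\begin{lemma}\label{lem:Phi}
$\Phi(Zf)\,\Phi(f)=q\,\Phi(f)\,\Phi(Zf)$.
\end{lemma}

\begin{proof}
Apply the difference of the two sides to $x\in N_\nu$, and put
$w_i=q^{\nu_i}$. The coefficient of $u_i^2x$ has the factor $qw_i-qw_i=0$.
Let $i\ne j$ and $u_iu_jx\ne0$. Then $\nu+\ee_i$ and $\nu+\ee_j$ are strictly
increasing. Up to a common factor, the two orders of applying $u_i$ and $u_j$
contribute
\[ \frac{w_j-qw_i}{(w_i-w_j)(w_j-qw_i)}
+\frac{w_i-qw_j}{(w_j-w_i)(w_i-qw_j)}=0. \qedhere \]
\end{proof}

For $\mu\in\ZZ^{r-1}$ put $f_\mu=\prod_j(Z-q^{\mu_j})$ and
$f_{\mu,j}=f_\mu/(Z-q^{\mu_j})$. Take one copy of $N$ for each $\mu$, with
elements written $(x,\mu)$. On the direct sum of these copies define
\[ y(x,\mu)=\big(q^{-\|\mu\|}\Phi(f_\mu)x,\ \mu\big),\qquad
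v_j(x,\mu)=\big(\Phi(f_{\mu,j})x,\ \mu+\ee_j\big). \]
These operators commute. To see this write $m_j=q^{\mu_j}$,
$\phi_0=\Phi(f)$ and $\phi_1=\Phi(Zf)$. By Lemma \ref{lem:Phi},
\begin{align*}
(\phi_1-qm_j\phi_0)\,\phi_0&=q\,\phi_0\,(\phi_1-m_j\phi_0),\\
(\phi_1-qm_j\phi_0)(\phi_1-m_l\phi_0)
&=\phi_1^2-q(m_j+m_l)\phi_0\phi_1+qm_jm_l\phi_0^2 .
\end{align*}
For $f=f_{\mu,j}$ the first identity gives $yv_j=v_jy$. For
$f=f_{\mu,j}/(Z-m_l)$ the second computes $v_lv_j$, and its right side is
symmetric in $j$ and $l$.

For fixed $i,j$, the elements $(x,\mu)$ with $x\in N_\nu$ and
$\nu_i\le\mu_j$ span a submodule. Indeed, if $\nu_i=\mu_j$, then any term
which raises $\nu_i$ but not $\mu_j$ has the factor $q^{\nu_i}-q^{\mu_j}=0$.
Hence
\[ \Res N=\bigoplus_{\mu\prec\nu}(N_\nu,\mu) \]
is a subquotient. We give $(x,\mu)$ the weight $\mu$ and the degree of $x$.
Then $\Res N$ is an $(r-1)$-module for the variables $v_j$, with an
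endomorphism $y$ of degree one. The functor $\Res$ is exact.

\begin{lemma}\label{lem:free}
For strictly increasing $\alpha$ we have
$\Res Q_\alpha\cong\bigoplus_{\beta\prec\alpha}Q_\beta[y]$, with all
generators in the degree of the generator of $Q_\alpha$.
\end{lemma}

\begin{proof}
Map the generator of $Q_\beta[y]$ to $(1,\beta)$. For surjectivity it
suffices, by induction on the degree, to show the following. If $x\neq 0$ has
weight $\lambda$ and $\mu\prec\lambda+\ee_i$, then $(u_ix,\mu)$ lies in the
sum of the images of $y$ and the $v_j$.

1. Suppose $\mu\prec\lambda$. Let $J=\{j<r : \lambda_j<\mu_j\}$. Then
$i\in J\cup\{r\}$, and $\mu-\ee_j\prec\lambda$ for $j\in J$. Combining
$y(x,\mu)$ and the $v_j(x,\mu-\ee_j)$, we obtain $(\Phi(f)x,\mu)$ for every
$f$ in the span of $f_\mu$ and the $f_{\mu,j}$ with $j\in J$. This span
consists of all polynomials of degree less than $r$ which vanish at
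$q^{\mu_j}=q^{\lambda_j}$ for $j<r$, $j\notin J$. It contains
$f=\prod_{j\ne i}(Z-q^{\lambda_j})$, for which $\Phi(f)x=u_ix$.

2. Otherwise $\mu_{i-1}=\lambda_i$, and $\mu-\ee_{i-1}\prec\lambda$. In
$v_{i-1}(x,\mu-\ee_{i-1})$ only the term with $u_ix$ survives. Its
coefficient is nonzero, since $f_{\mu,i-1}(q^{\mu_{i-1}})\ne0$.

It remains to compare dimensions in a weight $\mu$. Put
\[ A_i=\max(\alpha_i,\mu_{i-1}+1),\qquad B_i=\min(\alpha_{i+1}-1,\mu_i), \]
where $A_1=\alpha_1$. The source has a basis indexed by the $\beta$ with
$A_i\le\beta_i\le B_i$ for $i<r$, together with a power $y^e$. The target has
a basis indexed by the $\nu$ with $A_i\le\nu_i\le B_i$ for $i<r$, and
$\nu_r\ge A_r$. These correspond by $\nu_i=A_i+B_i-\beta_i$ and
$\nu_r=A_r+e$. As $A_{i+1}+B_i=\alpha_{i+1}+\mu_i$, we get
$\|\nu\|-\|\alpha\|=\|\mu\|-\|\beta\|+e$. So the bijection preserves degrees.
\end{proof}

Write $N\approx_d N'$ if the projective complexes $N$ and $N'$ are joined by
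a zigzag of maps of projective complexes, each an isomorphism on homology in
degrees at least $d$. By Lemma \ref{lem:ins}b and exactness, applied to
mapping cones, $\Ins_a$ and $\Res$ preserve this relation. By Lemma
\ref{lem:free} the quotient $\Res N/y$ is a projective complex,
quasi-isomorphic to the cone of $y$. So $N\approx_dN'$ implies
$\Res N/y\approx_{d+1}\Res N'/y$.

\begin{lemma}\label{lem:branch}
Let $\lambda$ be a set of $m$ non-negative integers, and $b<-2m$. Then
\[ \Res\Pi^b_\lambda/y\ \approx_1\
\bigoplus_{\kappa\prec\lambda}\Pi^b_\kappa(-1)[1]. \]
\end{lemma}

\begin{proof}
Let $X=\Res\Pi^b_\lambda/y$. For $m=0$ this is $\kk$ in degree $b$, and the
sum is empty. So assume $m\ge1$. By {\em position} $(\mu,a)$ we mean weight
$\mu$ and degree $a+1$.

\medskip
\noindent{\bf Part I.} We compute the homology of $X$. Say that
$\mu=(\mu_1,\dots,\mu_m)$ has type $i$, where $0\le i\le m$, if
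\[ \lambda_1\le\mu_1<\dots<\lambda_i\le\mu_i<\mu_{i+1}<\lambda_{i+1}\le
\mu_{i+2}<\dots\le\mu_m<\lambda_m. \]
The type is unique if it exists. Put $\mu_0=b-1$ and $\mu_{m+1}=\infty$. For
$d\ge b$ we have $\mu\prec\lambda\cup\{d\}$ exactly when $\mu$ has a type $i$
and $\mu_i<d\le\mu_{i+1}$. By Lemma \ref{lem:cubes}b, the homology of
$\Res\Pi^b_\lambda$ in weight $\mu$ has the basis $(\xi_d,\mu)$ for these
$d$, all in homological degree $i$. The operator $y$ takes each basis element
to a nonzero multiple of the next, since $f_\mu(q^d)\ne0$ for
$\mu_i<d<\mu_{i+1}$.

So the cokernel of $y$ gives a class of $X$ in position $(\mu,\mu_i)$ and
homological degree $i$. If $i<m$, the kernel gives a class in position
$(\mu,\mu_{i+1})$ and homological degree $i+1$. For $1\le s\le m$, we have
$\mu\setminus\{\mu_s\}\prec\lambda$ exactly when $\mu$ has type $s$ or $s-1$.
Hence in the positions with $a\ge b$, the homology of $X$ consists of one
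class in each position $(\kappa\cup\{a\},a)$ with $\kappa\prec\lambda$ and
$a\notin\kappa$. Its homological degree is $1+\#\{x\in\kappa : x<a\}$. This
agrees with the right side of the statement.

\medskip
\noindent{\bf Part II.} We construct the comparison map. Put $c=b+m$, so that
$c+m<0$. For $\kappa\prec\lambda$, the complex $\Hom(\Pi^c_\kappa(-1),X)$ is
the total complex of the parts of $X$ in the positions
$((c,\kappa+\epsilon),\,c+\|\epsilon\|)$. For $\epsilon\ne0$ these parts are
acyclic by Part I, since $c<c+\|\epsilon\|<0$. So the class in position
$((c,\kappa),c)$ extends to a map of complexes. Together these give a map
\[ \bigoplus_{\kappa\prec\lambda}\Pi^c_\kappa(-1)[1]\longrightarrow X. \]
Let $W$ be its cone. We show by induction on $a$ that $W$ is acyclic in all
positions $(\mu,a)$ with $\mu_1\ge c$ and $a\ge b$.

If $a\le c$ or $\mu_1=c$, the source and target have homology only in the
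positions $((c,\kappa),c)$, where the map is an isomorphism. Now let $a>c$
and $\mu_1>c$. The generators of $X$ have degree at most $c$, and those of
the source have first entry $c$. So Lemma \ref{lem:cubes}c applies to $W$ in
position $(\mu,a)$. The other vertices $(\mu-\epsilon,a-\|\epsilon\|)$ of the
cube are acyclic by induction, and hence so is this one.

In positions with $a\ge0$ and $\mu_1<c$, neither side has homology. So $W$ is
acyclic in degrees at least one. Finally, the inclusion
$\Pi^c_\kappa\sus\Pi^b_\kappa$ is an isomorphism on homology in degrees at
least $c$.
\end{proof}

\subsection{The construction}
For a complex $K$ of graded free $Y$-modules put
\[ K(l,a)=(K\otimes_YY^{(l)})_{a+l}. \]

\begin{proposition}\label{pro:K}
Let $D$ be a finite set of points $(l,a)$ with $0\le l\le n$ and $a\ge0$,
such that $|D_0|+\dots+|D_l|\ge l$ for all $l\le n$. Let $\eta$ be a set of
$|D|-n$ integers. There is a complex $K$ of finitely generated graded free
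$Y$-modules with the following property for all $0\le l\le n+1$ and $a\ge0$.

If $(l,a)\in D$, then $K(l,a)$ is acyclic. Otherwise its homology has a basis
indexed by the patterns for $D\cup\{(l,a)\}$ with end $\eta$, a pattern
having homological degree
\begin{equation}\label{eq:deg}
l+\#\{x\in\nu^l : x<a\}+\sum_{(j,c)\in D}\#\{x\in\mu^j : x>c\}.
\end{equation}
\end{proposition}

\begin{proof}
Take $b<-2|D|$. Let $\Ins^l$ be the composite of the $\Ins_c$ for $c\in D_l$,
the smallest $c$ being inserted first. Define
\[ G^0=\Ins^0\,\Pi^b_\emptyset,\qquad
G^{l+1}=\Ins^{l+1}\Res\, G^l\quad(0\le l\le n), \]
and let $y_l$ be the endomorphism created by $\Res$ in step $l$. The functors
are additive, so they carry the earlier endomorphisms along. The complex
$G^l$ consists of $r$-modules with $r=1+|D_0|+\dots+|D_l|-l$. So $r\ge1$ each
time we apply $\Res$, and $r=|\eta|$ at the end. By Lemma \ref{lem:free}, the
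terms of $G^l$ are finite sums of modules $Q_\alpha[y_0,\dots,y_{l-1}]$. Let
$K$ be the part of $G^{n+1}$ of weight $\eta$.

The functors commute with dividing by the earlier variables. Put
$\bar G^l=G^l/(y_0,\dots,y_{l-1})$, so that
$\bar G^{l+1}=\Ins^{l+1}(\Res\bar G^l/y_l)$. By Lemmas \ref{lem:ins}a and
\ref{lem:branch} and induction,
\[ \bar G^l\ \approx_l\ \bigoplus\Pi^b_{\mu^l\sqcup D_l}(-l)[l+s]. \]
The sum is over all $\mu^0=\emptyset,\mu^1,\dots,\mu^l$ with $\mu^j$ disjoint
from $D_j$ and $\mu^{j+1}\prec\mu^j\sqcup D_j$. The number $s$ is the part of
the sum in \eqref{eq:deg} with $j\le l$.

By Lemma \ref{lem:cubes}b, a summand has homology in degree $a+l$ only if
$a\notin\mu^l\sqcup D_l$. It then has one class, of weight
$\nu^l=\mu^l\sqcup D_l\sqcup\{a\}$ and homological degree
$l+s+\#\{x\in\nu^l : x<a\}$. We obtain $G^{n+1}/(y_0,\dots,y_{l-1})$ from
$\bar G^l$ by applying the remaining functors. On homology in degree $a+l$,
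the functor $\Res$ replaces a class of weight $\nu$ by one class for each
$\mu\prec\nu$, and $\Ins_c$ acts as in Lemma \ref{lem:ins}b. This adds the
remaining rows of the pattern and the remaining terms of \eqref{eq:deg}.
\end{proof}

In our applications $D$ splits into {\em left} and {\em right} points. In
every pattern that occurs, a left point $(j,c)$ has $c$ smaller than all
elements of $\mu^j$, and a right point has $c$ larger than all of them. The
size of $\mu^j$ is $|D_0|+\dots+|D_{j-1}|-j$, plus one if $l<j$. So
\eqref{eq:deg} becomes
\begin{equation}\label{eq:deg2}
d_0+l+\#\{x\in\nu^l : x<a\}+\#\{\text{left points in rows }j>l\},
\end{equation}
where $d_0$ depends only on $D$ and its splitting. Note also that
\begin{equation}\label{eq:max}
l+\#\{x\in\nu^l : x<a\}=|D_0|+\dots+|D_l|\qquad\text{if } a=\max\nu^l .
\end{equation}

\subsection{Existence of pure complexes}\label{subsec:exist}
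\begin{proof}[Proof of Theorem \ref{thm:main}a]
First let $\kk$ contain $q$. Take $D=p(\Gamma z)$ and $\eta=\emptyset$. The
corners with centre $2n$ show that at most $n-l$ points of $D$ lie in rows
$j>l$. So Proposition \ref{pro:K} gives a complex $K$.

Let $-n<t\le2n$. If $t$ is a root, then $K(p(t))$ is acyclic. Otherwise its
homology has dimension $\tau(\Gamma z\cup\{t\})$. All patterns have
$\nu^j\sus[0,n-j]$. So we may take the roots in $(-n,0)$ as left points, and
those in $[0,2n]$ as right points. Let $N(t)$ be the number of roots in
$(-n,t)$. The homological degree \eqref{eq:deg2} equals $d_0+N(t)+r$ for
$t=-r<0$. It equals $d_0+N(t)$ for $0\le t\le n$, and by \eqref{eq:max} also
for $t>n$.

Choose general linear forms $s_1,\dots,s_n\in Y$. Put $M_R=K_{|R|}$, with
$x_i$ acting as $s_i$. Then $M[R,T]$ is the part of degree $|T|$ of the
Koszul complex of $K$ on the $l=|T\setminus R|$ forms $s_i$,
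$i\in T\setminus R$. Consider an interval $[R,T]$ which contributes to column
$t$ of the table. With $y_0,\dots,y_{l-1}$ in place of these forms we get the
homology of $K(p(t))$, which lies in one homological degree. Homology is
upper semicontinuous and the Euler characteristic is constant, so general
forms give homology of the same dimensions. Hence a shift of $M$ has table
$\pi_z$.

For arbitrary $\kk$, construct $M$ over the function field $\kk(q)$. Its
matrices are defined over a ring $\kk[q,1/g]$, and we may choose $g$ so that
the homology of each $M[R,T]$ is free over this ring. Reduce modulo a maximal
ideal. We get a complex with table $\pi_z$ over a finite extension $\kk'$ of
$\kk$. Over $\kk$ its table is $[\kk':\kk]\,\pi_z$.
\end{proof}

\section{Averaging over maximal chains}\label{sec:Psi}
In Subsection \ref{subsec:exist} we turned graded $Y$-modules into squarefree
modules. For the inequalities we need a functor in the opposite direction.
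In this section $\kk$ is infinite.

\subsection{The functor}
Choose distinct $\theta_1,\dots,\theta_n\in\kk$. On functions
$f:\mathfrak S_n\to\kk$ we have the divided differences
\[ (\partial_if)(w)=\frac{f(w)-f(ws_i)}{\theta_{w(i)}-\theta_{w(i+1)}},
\qquad s_i=(i,i+1). \]
They satisfy $\partial_i^2=0$ and the braid relations. So for each
permutation $\sigma$ there is an operator $\partial_\sigma$, the product
along a reduced word. The value $(\partial_\sigma f)(w)$ is a combination of
the $f(w\rho)$ with $\rho\le\sigma$ in the Bruhat order, and the coefficient
of $f(w\sigma)$ is nonzero. Put
\[ e_a=\sum_{i_1<\dots<i_a}\partial_{i_1}\cdots\partial_{i_a}
\qquad(0\le a\le n), \]
so that $e_0=1$ and $e_n=0$. Fomin and Stanley \cite[Section 2]{FS} show that
these relations make the $e_a$ commute with each other.

\begin{definition}
For a squarefree module $M$ let
\[ \Psi(M)_j=\bigoplus_{w\in\mathfrak S_n}M_{w[j]}\qquad(0\le j\le n), \]
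and $\Psi(M)_j=0$ for other $j$. Here $w[j]=\{w(1),\dots,w(j)\}$.
\end{definition}

A subproduct $\rho$ of $s_1s_2\cdots s_{n-1}$ satisfies $\rho(i)\le i+1$, so
$w\rho[j]\sus w[j+1]$. Hence the matrix of $e_a$, together with the structure
maps of $M$, defines maps $\Psi(M)_j\to\Psi(M)_{j+1}$. They commute, because
the $e_a$ commute and $M$ is a commutative diagram. We let $y_{n-a}$ act as
$e_a$. Then $\Psi$ is an exact functor to graded $Y$-modules, and for a
complex $M$ we have
\begin{equation}\label{eq:Psi}
\dim H_i(\Psi(M))_j=n!\,h_M(j,i)\qquad(0\le j\le n).
\end{equation}

\subsection{Projectives and injectives}
Let $L_r$ be the quotient of $Y^{(n-r)}(-r)$ by its part of degree greater
than $n$. For a graded module $N$ living in degrees $0,\dots,n$, let $N^\vee$
be the dual module, with $N^\vee_j=(N_{n-j})^*$.

\begin{proposition}\label{pro:Psi}
Let $|R|=r$. Then $\Psi(P_R)$ has a filtration with $r!\,(n-r)!$ quotients,
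all isomorphic to $L_r$. Likewise $\Psi(I_{R^c})$ has a filtration with
$r!\,(n-r)!$ quotients, all isomorphic to $L_r^\vee$.
\end{proposition}

\begin{proof}
Choose $v\in\mathfrak S_n$ with $v[r]=R$, let $\delta_v$ be its indicator
function, and put $g_\sigma=\partial_\sigma\delta_v$. This function is
supported on the $v\rho^{-1}$ with $\rho\le\sigma$, and is nonzero at
$v\sigma^{-1}$. So when $\sigma$ runs through a down-set of the Bruhat order,
the $g_\sigma$ form a basis of the functions supported on the corresponding
$v\sigma^{-1}$.

The space $\Psi(P_R)_j$ consists of the functions supported where
$w[j]\supseteq R$. For $w=v\sigma^{-1}$ this says $\sigma[r]\sus[j]$, which
defines a down-set. The space $\Psi(I_{R^c})_j$ is the quotient of all
functions by those supported on the down-set where $\sigma[r]$ meets $[j]$.
So these two spaces have the bases
\[ \{g_\sigma : \sigma[r]\sus[1,j]\}\qquad\text{and}\qquad
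\{g_\sigma : \sigma[r]\sus[j+1,n]\}. \]

We have $\partial_ig_\sigma=g_{s_i\sigma}$ if $s_i\sigma$ is longer than
$\sigma$, and $\partial_ig_\sigma=0$ otherwise. Write
$\sigma=\sigma'\sigma''$ with
$\sigma''\in\mathfrak S_r\times\mathfrak S_{n-r}$ and $\sigma'$ shortest in
its coset. Then $\sigma'$ is determined by $J=\sigma[r]$. If $i\in J$ and
$i+1\notin J$, then $\partial_i$ raises $i$ to $i+1$ and keeps $\sigma''$. In
all other cases it gives zero or makes $\sigma''$ longer. So we get
filtrations with one quotient for each $\sigma''$. In each degree a quotient
has a basis of $r$-sets $J$, and $e_aJ$ is the sum of all $r$-sets obtained
by raising $a$ entries of $J$ by one.

This is the Pieri rule for multiplying a Schur polynomial in $r$ variables by
the $a$th elementary symmetric polynomial. For $j\ge r$, the sets $J\sus[j]$
correspond to the partitions with at most $j-r$ columns. Their Schur
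polynomials span the polynomials of degree at most $j-r$ in the $r$
elementary symmetric polynomials. So for $\Psi(P_R)$ each quotient is
$\kk[y_{n-r},\dots,y_n](-r)$ up to degree $n$, which is $L_r$. For
$\Psi(I_{R^c})$, the reflection $J\mapsto n+1-J$ identifies each quotient
with $L_r^\vee$.
\end{proof}

\subsection{Splitting the Koszul resolution}
For a graded $Y$-module $N$ let $\KK(N)$ be the Koszul complex of the
operators $y_i\otimes1-1\otimes y_i$ on $Y\otimes_\kk N$. It is a free
resolution of $N$, with generators $\wedge^aY_1\otimes N_j$ in degree $a+j$.
The generators of degree at most $n$ span a subcomplex $\KK^+(N)$. Let
$\KK^-(N)$ be the quotient. All three are exact functors of $N$.

\begin{lemma}\label{lem:Kos}
There are quasi-isomorphisms
\[ \KK^+(L_r)\simeq Y^{(n-r)}(-r),\qquad
\KK^-(L_r^\vee)\simeq Y^{(n-r)}(-n-1)[r+1]. \]
\end{lemma}

\begin{proof}
The functor $\KK^+$ does not see degrees above $n$, so
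$\KK^+(L_r)=\KK^+(N)$ for $N=Y^{(n-r)}(-r)$. The minimal resolution of $N$ is
generated in degrees $r,\dots,n$, and $\KK(N)$ is its direct sum with trivial
complexes. So $\KK^+(N)\simeq N$.

The self-duality of the Koszul complex takes generators of degree $d$ to
generators of degree $2n+1-d$. It gives
\[ \KK^-(L_r^\vee)\cong\Hom_Y\big(\KK^+(L_r),Y(-2n-1)\big)[n+1]. \]
The second statement follows, since the derived dual of $Y^{(n-r)}$ is
$Y^{(n-r)}(n-r)[r-n]$.
\end{proof}

\section{Matchings and the decomposition}\label{sec:match}
We show that $n+2$ suitable columns of a table, with the right weights, are
the first page of a spectral sequence converging to zero. This takes the
place of the pairing of Betti tables with cohomology tables in \cite{ES1,EE}.
Matchings were used to express such conditions in \cite{FL}.

\subsection{The matching condition}
\begin{proposition}\label{pro:match}
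Let $t_0<\dots<t_{n+1}<t_0+3n$ be integers, and $\Omega$ the set of these.
Suppose that $\Omega\setminus\{t_s\}$ is balanced for some $s$. There are
integers $c_s\ge0$, with $c_s>0$ whenever $\Omega\setminus\{t_s\}$ is
balanced, such that the following holds for every squarefree complex $M$.

Take $n!\,c_s\,h_M(t_s,i)$ objects of type $(s,i)$, for all $s$ and $i$. Then
these objects can be partitioned into pairs of types $(s,i)$ and $(s',i')$
with
\[ s<s'\qquad\text{and}\qquad i'-s'=i-s-1. \]
\end{proposition}

\begin{proof}
Tables do not change under field extension, so we may assume that $\kk$
contains $q$. The statement for $t_0,\dots,t_{n+1}$ is equivalent to that for
$t_1,\dots,t_{n+1},t_0+3n$. Indeed, a pair of types $(0,i),(s',i')$ becomes a
pair of types $(s'-1,i'),(n+1,i+n)$. So we may assume $\Omega\sus(-n,2n]$.

\medskip
\noindent{\bf Part I.} We choose a complex $K$. For $0\le r\le n$ consider
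the points
\[ \alpha_r=(n-r,\,n+1),\qquad \beta_r=(n+1,\,n-r),\qquad
\gamma_r=(n-r,\,r). \]
For $t\in(-n,2n]$ let $\tilde p(t)$ be $\alpha_{-t}$ if $t<0$, be $\beta_t$
if $0\le t\le n$, and be $\gamma_{t-n}$ if $t>n$. Let $D$ consist of those
$\alpha_r$ and $\gamma_r$ which are not in $\tilde p(\Omega)$, and put
\[ \eta=\{n-t : t\in\Omega\cap[0,n]\}. \]
Then $|\eta|=|D|-n$. For $l\le n$, at most $l+2$ points of $\tilde p(\Omega)$
lie in rows $0,\dots,l$. For $l<n$ this follows from the corner of radius $l$
with centre $2n$, and for $l=n$ it is trivial. So $|D_0|+\dots+|D_l|\ge l$,
and Proposition \ref{pro:K} gives a complex $K$.

At the points $\alpha_r,\beta_r,\gamma_r$ outside $\tilde p(\Omega)$, the
complex $K$ is acyclic. Let $c_s$ be the dimension of the homology of
$K(\tilde p(t_s))$. We compute its homological degree. By induction on $j$,
all patterns have $\nu^j\sus[n-j,n+1]$ for $j\le n$. So the $\gamma_r$ are
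left points and the $\alpha_r$ are right points. Let $m$ be the number of
$\gamma_r$ in $D$. Then $n+1-m$ elements of $\Omega$ exceed $n$, and $m+1$ do
not. By \eqref{eq:deg2} and \eqref{eq:max}, the homological degree is $d_0$
plus
\[
\begin{array}{ll}
m+(n-r-s) & \text{if } t_s=-r<0,\\
(n+1)+(m-s) & \text{if } 0\le t_s\le n,\\
(n-r)+r-(s-m-1) & \text{if } t_s=n+r>n.
\end{array}
\]
Shift $K$ by $-(d_0+m+n+1)$. The homology of $K(\tilde p(t_s))$ then lies in
homological degree $-s-r-1$ in the first case, and $-s$ in the other two.

\medskip
\noindent{\bf Part II.} We show that $c_s>0$ if
$E=\Omega\setminus\{t_s\}$ is balanced. By Lemma \ref{lem:AB} there is a
pattern $(\mu^r,\nu^r)$ for $p(E)$ with empty end. Put
\[ \tilde\mu^{\,n+1}=n-\nu^0,\qquad
\tilde\mu^{\,n-r}=n-\mu^{r+1}\quad(0\le r\le n), \]
and let $\tilde\nu^j$ be the union of $\tilde\mu^j$ and row $j$ of
$D\cup\{\tilde p(t_s)\}$. Then $\tilde\mu^0=\emptyset$ and
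$\tilde\nu^{n+1}=\eta$. With $\nu=\nu^r$ and $\mu=\mu^{r+1}$ we have a chain
\[ -1<\nu_1\le\mu_1<\nu_2\le\dots\le\mu_{e-1}<\nu_e\le n-r. \]
If $r>0$, delete the first two terms when $-r\in E$, and the last two terms
when $n+r\in E$. Then apply $x\mapsto n-x$. The resulting chain says
$\tilde\mu^{\,n-r+1}\prec\tilde\nu^{\,n-r}$, and shows that the union
defining $\tilde\nu^{\,n-r}$ is disjoint. So we have a pattern counted by
$c_s$.

\medskip
\noindent{\bf Part III.} We construct the spectral sequence. Put
\[ \Theta(M)=\big(\KK(\Psi M)\otimes_YK\big)_{2n+1}, \]
and define $\Theta^\pm$ in the same way from $\KK^\pm$. These functors are
exact and preserve quasi-isomorphisms, and
$0\to\Theta^+\to\Theta\to\Theta^-\to0$ is exact. Let $P\to M\to I$ be the
resolutions \eqref{eq:res}. The total complex of
\[ \Theta^+(P)\longrightarrow\Theta(M)\longrightarrow\Theta^-(I), \]
with the three terms shifted by $1,0,-1$, is acyclic. We filter it, with
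pieces in the following order. The differential takes each piece into itself
and later pieces.

\begin{itemize}
\item[1.] For $r=n,\dots,0$, the part of $\Theta^+(P)[1]$ coming from the
$P_R$ with $|R|=r$. By Proposition \ref{pro:Psi} and Lemma \ref{lem:Kos},
$\Theta^+(P_R)$ is an iterated extension of $r!\,(n-r)!$ copies of
$K(\alpha_r)$.
\item[2.] For $r=0,\dots,n$, the part of $\Theta(M)$ coming from
$\Psi(M)_r$. It is quasi-isomorphic to $\Psi(M)_r\otimes K(\beta_r)$.
\item[3.] For $r=0,\dots,n$, the part of $\Theta^-(I)[-1]$ coming from the
$I_{R^c}$ with $|R|=r$. Here $\Theta^-(I_{R^c})$ is an iterated extension of
$r!\,(n-r)!$ copies of $K(\gamma_r)[r+1]$.
\end{itemize}

By Part I, each of $K(\alpha_r)$ and $K(\gamma_r)$ has homology in at most
one homological degree. So nothing cancels in these extensions. Only the
pieces belonging to $t_0,\dots,t_{n+1}$ have homology, and they come in this
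order. By \eqref{eq:res} and \eqref{eq:Psi}, the entry $h_M(t_s,i)$
contributes homology of dimension $n!\,c_s\,h_M(t_s,i)$. In the three cases
its homological degree is
\[ (i+r)+(-s-r-1)+1,\qquad i-s,\qquad (i-r)-s+(r+1)-1, \]
that is, always $i-s$. The spectral sequence of the filtration converges to
zero. Its differentials increase $s$ and lower the homological degree by one,
and each cancels equally many dimensions in its source and its target. This
gives the pairs.
\end{proof}

\subsection{End of the proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}b]
By Lemma \ref{lem:root}a there is a $t'$ outside $\Gamma z$ such that
$\Gamma z\cup\{t'\}$ is balanced. Let $t$ be any other non-root with
$t'<t<t'+3n$, and let $e$ be the number of roots between $t'$ and $t$. Apply
Proposition \ref{pro:match} to $t'$, $t$ and the roots in $(t',t'+3n)$. If
$h_M$ vanishes in the columns $\Gamma z$, every pair joins column $t'$ to
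column $t$. So $c\,h_M(t,i+e)=c'\,h_M(t',i)$ for all $i$, where $c>0$ and
$c'$ do not depend on $M$. Hence column $t'$ determines $h_M$ linearly. By
part a the same relations hold for the shifts of $\pi_z$, and a non-negative
combination of these shifts agrees with $h_M$ in column $t'$.
\end{proof}

The next lemma is the step which makes the greedy algorithm work. The
truncated Euler characteristic in its proof follows \cite{ES2}.

\begin{lemma}\label{lem:step}
Let $z$ be a root sequence, and let $g$ be $h_M$ minus a linear combination
of tables $\pi_w$ with $w\le z$. Suppose that $g\ge0$, and that $g(t,j)=0$
whenever $t\le z_j$. If $\pi_z(t',i)>0$ and $g(t',i)=0$, then $g(t,i)=0$ for
all $t\le t'$.
\end{lemma}

\begin{proof}
Shifting all rows, we may assume $i=0$. Let $z_0<t<t'$. Apply Proposition
\ref{pro:match} to
\[ (t_0,\dots,t_{n+1})=(t',z_1,\dots,z_n,t+3n). \]
Since $\Gamma z\cup\{t'\}$ is balanced, $c_{n+1}>0$. Let $U$ consist of the
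types $(s,j)$ with $j\ge s$, together with the type $(n+1,n)$. Put
\[ L(h)=\sum_{(s,j)\in U}(-1)^{j-s}c_s\,h(t_s,j). \]
Consider a pair of types $(s,j)$ and $(s',j')$ with $s<s'$, as in the
proposition. It contributes $0$ to $n!\,L$ if $j-s\ge1$, and $0$ or $1$ if
$j-s=0$. If $j-s<0$, then neither type is in $U$, since $s\le n$. So
$L(h_M)\ge0$.

Let $w\le z$. If $\pi_w(t_s,j)\ne0$, then $t_s<w_{j+1}\le z_{j+1}$, and this
implies $(s,j)\in U$. By Theorem \ref{thm:main}a the proposition applies to a
multiple of $\pi_w$. All its pairs lie within $U$, so $L(\pi_w)=0$.

Hence $L(g)\ge0$. Among the types in $U$, the support condition on $g$ leaves
only $(0,0)$ and $(n+1,n)$. So
\[ 0\le L(g)=c_0\,g(t',0)-c_{n+1}\,g(t,0)=-c_{n+1}\,g(t,0). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}c]
{\bf Part I.} We show existence. Modulo its period, $h_M$ has finite support.
So there is a root sequence $z$ with $h_M(t,j)=0$ for $t\le z_j$. For
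instance, take $\Gamma z=\{0,\dots,n-1\}$ and $z_0$ very negative. Start with
$g=h_M$ and repeat the following step.

Subtract from $g$ the largest multiple of $\pi_z$ which leaves it
non-negative. The multiple is rational, and may be zero. There is now a
position $(t',i)$ where $\pi_z$ is positive and $g$ is zero. Replace
$z_{i+jn}$ by $t'+3jn$ for all $j\in\ZZ$. The new sequence is a root
sequence, since its residues lie in the balanced set $\Gamma z\cup\{t'\}$. By
Lemma \ref{lem:step}, the hypotheses of that lemma on $g$ hold for the new
sequence.

Each step increases $z_0+\dots+z_{n-1}$, while $z_{n-1}<z_0+3n$. So $z$
eventually passes the support of $h_M$, and then $g=0$. Discard the zero
terms and collect the proportional ones.

\medskip
\noindent{\bf Part II.} We show uniqueness. Let two decompositions of a
nonzero table begin with $\pi_z$ and $\pi_w$. By Lemma \ref{lem:root}b the
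termwise maximum $v$ of $z$ and $w$ is a root sequence. The table vanishes
where $t\le z_i$ and where $t\le w_i$. So $\pi_z$ and $\pi_w$ are both
supported on $\Lambda v$, and by parts a and b they are proportional.

Subtract the smaller of the two first summands from both decompositions. If
the first summands were different, the argument just given, applied to the
remainder, would show that one decomposition has its first two summands
proportional. So they are equal, and we conclude by induction.
\end{proof}

\section{Graded modules and coherent sheaves}\label{sec:app}
The functor $\Psi$ also compares squarefree complexes with arbitrary graded
complexes, and with complexes of sheaves.

\subsection{Graded complexes}
Twisting a complex and adjoining variables changes its data $(B,H,C)$ in a
reversible way. So the following shows that Theorem \ref{thm:main} constrains
the data of all graded complexes, and describes them up to these two
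operations and scaling.

\begin{theorem}\label{thm:graded}
Let $F_0$ be a complex of finitely generated graded free modules over
$A=\kk[x_1,\dots,x_m]$. For $c\gg0$ and $n=2c$, a positive multiple of the
data $(B,H,C)$ of $F_0(-c)\otimes_AS$ is the data of a squarefree complex.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} the cone does not depend on the field, so we may
assume $\kk$ infinite. Put $F=F_0(-c)$ and $F'=\Hom_A(F,A(-n))$. Embed $A$ in
$Y$ by general linear forms. Let $N$ be a homology module of $F$ or $F'$. It
is a fixed module twisted by $-c$, so for large $c$ its minimal resolution is
generated in degrees between $0$ and $n$. Hence the Hilbert series of
$N\otimes_AS$ has the form $\sum_{j=0}^nf_j(N)\,\zeta^j/(1-\zeta)^j$.

We claim that for $0\le r\le n$,
\begin{equation}\label{eq:tor}
\Tor^A_i(N,Y^{(r)})_r=0\quad(i>0),\qquad
\dim\,(N\otimes_AY^{(r)})_r=f_r(N).
\end{equation}
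If $r\le n+1-m$, then $Y^{(r)}$ is free over $A$. Otherwise it is the
quotient of $A$ by general linear forms. Then the higher $\Tor$ modules
vanish in degrees above $\reg N+m$, which is less than $r$ for large $c$.
This gives the vanishing. The dimension is therefore the coefficient of
$\zeta^r$ in $(1-\zeta)^{r-1}$ times the Hilbert series above, which is
$f_r(N)$.

Define a squarefree complex by $M_R=(F\otimes_A\Psi(P_{R^c}))_n$, and let
$|R|=r$. By Proposition \ref{pro:Psi}, $\Psi(P_{R^c})$ is filtered by copies
of $L_{n-r}$, which is $Y^{(r)}(r-n)$ up to degree $n$. So \eqref{eq:tor}
gives $\dim H_i(M_R)=r!\,(n-r)!\,f_r(H_i(F))$.

The cube of the $P_{U^c}$ with $U\supseteq R$ resolves $I_R$. So $M[R,[n]]$
is quasi-isomorphic to $(F\otimes_A\Psi(I_R))_n$, whose dual is
$(F'\otimes_A\Psi(I_R)^\vee)_n$. The module $\Psi(I_R)^\vee$ is also filtered
by copies of $L_{n-r}$. By \eqref{eq:torext} and \eqref{eq:tor},
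\[ \dim\Ext^i_S(M,\omega_S)_R=r!\,(n-r)!\,f_r(H_{-i}(F')). \]

The cube of the $P_{U^c}$ with $U\sus R$ resolves the simple diagram at
$R^c$, which $\Psi$ takes to $r!\,(n-r)!$ copies of $\kk(r-n)$. So
$M[\emptyset,R]$ is quasi-isomorphic to $r!\,(n-r)!$ copies of
$(F\otimes_A\kk)_r$. Summing over $R$, all three data of $M$ are $n!$ times
those of $F\otimes_AS$.
\end{proof}

The pure summands need not be defined over the original ring $A$. So we leave
the following open.

\begin{problem}
Describe the cone of the data $(B,H,C)$ of all graded complexes over a
polynomial ring with a fixed number of variables.
\end{problem}

\subsection{Coherent sheaves}
Let $\kk$ be infinite, and let $\cE$ be a complex of coherent sheaves on a
projective space. General linear forms $s_1,\dots,s_n$ make
\[ \Zip(\cE)_R=\mathrm{R}\Gamma(\cE(|R|)) \]
a squarefree complex. Up to a twist by $n$ and the rotation \eqref{eq:rot},
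this is the zip complex of \cite{Fl-Zip}, a construction going back to
\cite{CM}. Call $\cE$ {\em regular} if its homology sheaves are
$(n+1)$-regular, and those of $\mathrm{R}\mathcal{H}om(\cE,\omega)$ are
$1$-regular. By \cite[Section 7]{Fl-Zip}, zipping embeds the cone of
hypercohomology tables of regular complexes in the cone of homological data.
The following shows that the embedding is onto, as conjectured there.

\begin{theorem}\label{thm:zip}
For each squarefree complex $M$ there is a regular complex $\cE$ on $\PP^n$
with $h_{\Zip(\cE)}=n!\,h_M$.
\end{theorem}

\begin{proof}
By Beilinson \cite{Be}, the functor
$\cE\mapsto\bigoplus_{j=0}^n\mathrm{R}\Gamma(\cE(j))$ is an equivalence from
the bounded derived category of $\PP^n=\operatorname{Proj}Y$ to that of
finite-dimensional graded $Y$-modules living in degrees $0,\dots,n$. Let
$\cE$ correspond to $\Psi(M)$. By \eqref{eq:Psi} the columns $0,\dots,n$ are
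as claimed.

Let $V_r=\operatorname{Proj}Y^{(n-r)}$, a linear space of dimension $r$. The
modules $L_r$ and $L_r^\vee$ correspond to $\cO_{V_r}(-r)$ and
$\cO_{V_r}(-n-1)[r]$. So by \eqref{eq:res} and Proposition \ref{pro:Psi},
$\cE$ has two filtrations, one by shifts of the first kind of object and one
by shifts of the second. Restricting to general linear subspaces we find that
\[ \Zip(\cO_{V_r}(-r))[\emptyset,R]\qquad\text{and}\qquad
\Zip(\cO_{V_r}(-n-1))[R^c,[n]] \]
are $\kk$ if $|R|=r$, and acyclic otherwise. The first filtration thus gives
the columns $-n,\dots,0$, and the second gives the columns $n,\dots,2n$.

In the second filtration the subobjects are the parts with large $r$. The
connecting maps on homology sheaves go from a sheaf of dimension at most $r$
to a sheaf filtered by the $\cO_{V_{r'}}(-n-1)$ with $r'>r$. So they vanish,
by descending induction on $r$. Hence the homology sheaves of $\cE$ are
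filtered by sheaves $\cO_{V_r}(-n-1)$, and are $(n+1)$-regular. Dualizing the
first filtration, the same argument shows that the homology sheaves of
$\mathrm{R}\mathcal{H}om(\cE,\omega)$ are filtered by sheaves
$\cO_{V_r}(-1)$, and are $1$-regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
F.~Ardila and S.~Billey, \emph{Flag arrangements and triangulations of
products of simplices}, Adv. Math. \textbf{214} (2007), 495--524.

\bibitem{Be}
A.~A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem{BS}
M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay
modules and the multiplicity conjecture}, J. London Math. Soc. \textbf{78}
(2008), 85--106.

\bibitem{BS2}
M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded modules and the
multiplicity conjecture in the non-Cohen--Macaulay case}, Algebra Number
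Theory \textbf{6} (2012), 437--454.

\bibitem{CM}
D.~Cox and E.~Materov, \emph{Tate resolutions and Weyman complexes}, Pacific
J. Math. \textbf{252} (2011), 51--68.

\bibitem{DS}
A.~De~Stefani and I.~Smirnov, \emph{Decomposition of graded local cohomology
tables}, Math. Z. \textbf{297} (2021), 1--24.

\bibitem{EE}
D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij--S\"oderberg
theory and invariants of free complexes}, J. Eur. Math. Soc. \textbf{19}
(2017), 2657--2695.

\bibitem{EFW}
D.~Eisenbud, G.~Fl{\o}ystad, and J.~Weyman, \emph{The existence of
equivariant pure free resolutions}, Ann. Inst. Fourier \textbf{61} (2011),
905--926.

\bibitem{ES1}
D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and
cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009),
859--888.

\bibitem{ES2}
D.~Eisenbud and F.-O.~Schreyer, \emph{Cohomology of coherent sheaves and
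series of supernatural bundles}, J. Eur. Math. Soc. \textbf{12} (2010),
703--722.

\bibitem{Fl-Tr}
G.~Fl{\o}ystad, \emph{Triplets of pure free squarefree complexes}, J. Commut.
Algebra \textbf{5} (2013), 101--139; arXiv:1207.2071.

\bibitem{Fl-Zip}
G.~Fl{\o}ystad, \emph{Zipping Tate resolutions and exterior coalgebras},
J. Algebra \textbf{437} (2015), 249--307; arXiv:1212.3675.

\bibitem{Fl-Pro}
G.~Fl{\o}ystad, \emph{Profunctors between posets and Alexander duality},
arXiv preprint (2021).

\bibitem{FS}
S.~Fomin and R.~P.~Stanley, \emph{Schubert polynomials and the nilCoxeter
algebra}, Adv. Math. \textbf{103} (1994), 196--207.

\bibitem{FL}
N.~Ford and J.~Levinson, \emph{Foundations of Boij--S\"oderberg theory for
Grassmannians}, arXiv:1609.03446.

\bibitem{Ji}
M.~Jimbo, \emph{Quantum $R$ matrix related to the generalized Toda system: an
algebraic approach}, Lecture Notes in Physics, vol.~246, Springer, 1986,
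pp.~335--361.

\bibitem{Me}
C.~Meng, \emph{Local cohomology tables of sequentially almost
Cohen--Macaulay modules}, arXiv:2111.07536.

\bibitem{Mo}
A.~I.~Molev, \emph{Gelfand--Tsetlin bases for classical Lie algebras},
Handbook of Algebra, vol.~4, Elsevier, 2006, pp.~109--170.

\bibitem{SS}
S.~V.~Sam and A.~Snowden, \emph{GL-equivariant modules over polynomial rings
in infinitely many variables}, Trans. Amer. Math. Soc. \textbf{368} (2016),
1097--1158.

\bibitem{Ya1}
K.~Yanagawa, \emph{Alexander duality for Stanley--Reisner rings and
squarefree $\mathbb{N}^n$-graded modules}, J. Algebra \textbf{225} (2000),
630--645.

\bibitem{Ya2}
K.~Yanagawa, \emph{Derived category of squarefree modules and local
cohomology with monomial ideal support}, J. Math. Soc. Japan \textbf{56}
(2004), 289--308.

\end{thebibliography}

\end{document}
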